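\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
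\newcommand{\Hc}{\check{H}_c}
\newcommand{\idc}{_{\circ}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Unitary groups, pure states and rationalization]
{Unitary groups of continuous trace $C^*$-algebras, pure states and rationalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{continuous trace $C^*$-algebra, Fell algebra, unitary group, pure state space, Euler class, rational $H$-space}
\subjclass[2020]{46L85, 46L05, 55P62, 55P45, 55N30}

\begin{abstract}
Let $A$ be an arbitrary continuous trace $C^*$-algebra. We determine the rational homotopy type of its unitary group $UA$ and of the classifying space of $UA$. The rational homotopy groups are the fibrewise homology groups of the pure state space over the spectrum, and the classifying space is rationally a product of Eilenberg-Mac\,Lane spaces. This extends a theorem of Klein, Schochet and Smith on unital homogeneous algebras. Unlike in that case, the answer depends on the bundle. The formula for the homotopy groups in positive degrees holds for all Fell algebras. The splitting fails if either of the two conditions that characterize continuous trace is dropped.
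\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper computes the rational homotopy type of the unitary group of a continuous trace $C^*$-algebra. For a $C^*$-algebra $A$, let $UA$ be the topological group of unitaries of the form $1+a$ with $a\in A$, and let $(UA)\idc$ be its identity component.

Our starting point is the case where $A$ consists of the sections of a bundle of $n\times n$ matrix algebras over a compact metric space $X$. Extending work of Lupton, Phillips, Schochet and Smith \cite{LPSS} on the trivial bundle, Klein, Schochet and Smith \cite[th.\ A]{KSS} proved that
\begin{equation}\label{eq:KSS}
\pi_j(UA)\otimes\QQ\;\cong\;\bigoplus_{k=1}^{n}\check H^{2k-1-j}(X;\QQ)\qquad(j\ge1).
\end{equation}
They also proved that $(UA)\idc$ is rationally $H$-equivalent to a product of Eilenberg-Mac\,Lane spaces with the standard multiplication. In particular, the bundle plays no role.

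A general continuous trace algebra differs from these in several ways. It need not have a unit. The dimensions of its irreducible representations may jump and may be infinite, so it need not come from a locally trivial bundle. Its Dixmier-Douady class may have infinite order.

The general answer is expressed through the space $PA$ of pure states. This space maps to the spectrum $X$ of $A$, and the fibre over an irreducible representation is the projective space of its Hilbert space. Taking homology along the fibres and compactly supported cohomology along the base gives rational vector spaces
$$
H_j(PA/X;\QQ),\qquad j\in\ZZ,
$$
which we call the \emph{fibrewise homology} of $PA$ (Definition \ref{def:fibhom}). For $A=M_n$ these are the groups $H_j(\CC P^{n-1};\QQ)$, and for $A=C_0(X)$ they are the groups $\Hc^{-j}(X;\QQ)$.

We call a homomorphism from a locally nilpotent group $G$ to a rational vector space $V$ a \emph{rationalization} if its kernel consists of elements of finite order and every element of $V$ has a positive multiple in its image. For abelian $G$ this means that it induces $G\otimes\QQ\cong V$.

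\begin{bigthm}\label{thm:A}
Let $A$ be any continuous trace $C^*$-algebra, with spectrum $X$.
\begin{enumerate}
\item[(a)] The group $\pi_0(UA)$ is locally nilpotent, and for every $j\ge0$ there is a canonical rationalization
$$
\theta\colon\pi_j(UA)\longrightarrow H_{j-1}(PA/X;\QQ).
$$
\item[(b)] The homomorphisms $\theta$ are induced by a map from the classifying space
$$
B(UA)\longrightarrow\prod_{j\ge0}K\bigl(H_{j-1}(PA/X;\QQ),\,j+1\bigr).
$$
Hence $(UA)\idc$ is rationally equivalent as a loop space, and so as an $H$-space, to a product of Eilenberg-Mac\,Lane spaces with the standard multiplication.
\end{enumerate}
\end{bigthm}

There is no hypothesis of separability, compactness, finite dimension or local triviality. The next two statements make the groups explicit. Recall that a $C^*$-algebra is \emph{$N$-homogeneous} if all its irreducible representations have dimension $N$.

\begin{bigthm}\label{thm:B}
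Let $A$ be a hereditary subalgebra of an $N$-homogeneous $C^*$-algebra $C$, and let $O_A\subset PC$ be the open set of pure states whose restriction to $A$ is not zero. For every $j\ge0$ there is a rationalization
$$
\pi_j(UA)\longrightarrow\Hc^{2N-1-j}(O_A;\QQ).
$$
\end{bigthm}

When $A=C$, the space $O_A=PC$ is a bundle of projective spaces. The Leray-Hirsch theorem then gives \eqref{eq:KSS}, with compact supports, over any locally compact base.

\begin{bigadd}\label{add:C}
In Theorem \ref{thm:A}, let $X_k\subset X$ be the open set of representations of dimension at least $k$. If $X$ is finite-dimensional, or if the representations have bounded finite dimension, there is a convergent spectral sequence
$$
E_2^{p,k}=\Hc^p(X_k;\QQ)\;\Longrightarrow\;H_{2k-2-p}(PA/X;\QQ)\qquad(p\ge0,\ k\ge1).
$$
\end{bigadd}

The closest earlier result is the spectral sequence of Dror Farjoun and Schochet \cite{DS} for locally trivial bundles of Banach algebras over finite-dimensional compact metric spaces. For stable continuous trace algebras the groups $\pi_j(UA)$ are twisted $K$-groups, for which see Rosenberg \cite{Ros} and Atiyah and Segal \cite{AS}. Seth and Vaidyanathan computed the rational homotopy groups for AF-algebras \cite{SV1}, and showed that rational $K$-stability passes from the fibres of a continuous field over a finite-dimensional compact metric space to its section algebra \cite{SV2}. These results do not give the groups when finite fibre dimensions jump.

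Continuous trace is equivalent to two conditions: the spectrum is Hausdorff, and rank one projections exist locally. An algebra satisfying the second condition is called a \emph{Fell algebra}. This condition alone suffices for the homotopy groups.

\begin{bigthm}\label{thm:D}
For every Fell algebra $A$ with spectrum $X$, and every $j\ge1$, there is a canonical isomorphism
$$
\pi_j(UA)\otimes\QQ\;\cong\;H_{j-1}(PA/X;\QQ).
$$
\end{bigthm}

For the multiplicative statement both conditions are needed. Moreover, the independence of the bundle in \eqref{eq:KSS} does not persist, even if one fixes the Dixmier-Douady class and the fibre dimensions.

\begin{bigthm}\label{thm:E}
\begin{enumerate}
\item[(a)] There are two subalgebras of $C([0,1],M_2)$, one a Fell algebra and the other with Hausdorff spectrum, whose unitary groups have classifying space $S^2$. These groups are not rationally homotopy commutative.
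\item[(b)] There are two stably isomorphic continuous trace algebras $A_0,A_1$ over the closed $3$-ball, with isomorphic fibres at each point and zero Dixmier-Douady class, such that $\pi_1(UA_0)\otimes\QQ\cong\QQ$ and $\pi_1(UA_1)\otimes\QQ=0$.
\end{enumerate}
\end{bigthm}

\begin{Rem}
Theorem \ref{thm:weight} below gives a less explicit description of the rational homotopy groups for every subhomogeneous algebra. We do not compute Samelson products in that generality, and we make no claim about arbitrary type I algebras.
\end{Rem}

Several ideas in the proofs come from elsewhere. The exactness and continuity of $\pi_*(UA)$ are due to Thomsen \cite{Th} and Handelman \cite{Han}. The reflection map from $\Sigma\CC P^{n-1}_+$ to $U_n$ is classical \cite[ch.\ IV]{St}. Arone, Barnea and Schlank \cite{ABS} showed that projective spaces also govern the rational \emph{stable} homotopy theory of matrix algebras, and their result points to the form of our answer, although we do not use it. Proposition \ref{pro:compare} is a variant of the uniqueness theorem for cohomology theories on a fixed space \cite{Sp}.

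Section \ref{sec:conv} fixes conventions. Section \ref{sec:sheaves} defines fibrewise homology and proves a local-to-global principle. In Section \ref{sec:square} we identify the rational homotopy groups with an eigenspace of the map $u\mapsto u^2$. In Section \ref{sec:euler} we detect them by relative Euler classes of auxiliary vector bundles, which are constructed in Section \ref{sec:exist}. The main results are deduced in Section \ref{sec:proofs}, and Section \ref{sec:examples} contains the examples.

\section{Conventions}\label{sec:conv}

Chain complexes are graded homologically, and $\widetilde C_*$ denotes reduced normalized rational singular chains. Cohomology is \v Cech cohomology. If $O$ is open in a compact Hausdorff space $Q$, then $\Hc^*(O)=\check H^*(Q,Q\setminus O)$. The cohomology of compact Hausdorff pairs is represented by Eilenberg-Mac\,Lane complexes \cite{Hub}, and such pairs have the homotopy extension property for maps into CW complexes. We write $\PP(V)$ for the space of lines in $V$. The direct limit of a system of spaces is always formed on singular simplicial sets.

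\subsection*{Rationalization}
A direct limit of rationalizations is a rationalization. The following lemma lets us include $\pi_0$ in our arguments.

\begin{Lem}\label{lem:nil}
If $g$ and $h$ lie in a locally nilpotent group and $gh^{-1}$ has finite order, then $g^k=h^k$ for some $k\ge1$.
\end{Lem}

\begin{proof}
The elements of finite order in $\langle g,h\rangle$ form a finite normal subgroup $T$. Choose $l\ge1$ such that $h^l$ centralizes $T$. Then $g^l=th^l$ with $t\in T$, and $k=l\,|T|$ works.
\end{proof}

\subsection*{Unitary groups}
The group $UA$ has the homotopy type of a CW complex. We use two standard facts \cite{Th,Han}.
\begin{enumerate}
\item[(U1)] For an ideal $I$, the map $UA\to U(A/I)$ is a Serre fibration, not necessarily surjective, with fibre $UI$.
\item[(U2)] For a directed system of $C^*$-algebras, $\varinjlim UA_i\to U(\varinjlim A_i)$ is a weak equivalence. The same holds for the spaces of projections.
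\end{enumerate}
Both statements in (U2) follow by approximating compact families at a finite stage and applying functional calculus.

\begin{Lem}\label{lem:vanish}
If all irreducible representations of $A$ have dimension at most $n$, then $\pi_j(UA)$ is a torsion group for $j\ge2n$.
\end{Lem}

\begin{proof}
By (U1) and (U2), the conclusion passes to extensions and direct limits. The algebra $A$ has a finite composition series with $k$-homogeneous subquotients, $k\le n$, and these are section algebras of locally trivial bundles \cite{Fell}. Exhausting the base by finite unions of trivializing open sets reduces us to $C_0(S)\otimes M_k$. The homotopy groups of its unitary group are subgroups of those for $C(S^+)\otimes M_k$. Since $S^+$ is an inverse limit of finite complexes \cite[th.\ X.10.1]{ES}, we are reduced to the space of maps from a finite complex to $U_k$. Now use induction on cells and the finiteness of $\pi_j(U_k)$ for $j\ge2k$.
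\end{proof}

\subsection*{Spectrum and rank}
Let $X$ be the spectrum of $A$, with the Jacobson topology. For $x\in X$ choose a representative acting on a Hilbert space $\cH_x$, and write $a(x)$ for the image of $a\in A$. A closed set $K\subset X$ determines a quotient $A_K$.

Let $D\subset A$ be a hereditary subalgebra. Write $D_K$ for its image in $A_K$, and $\cH_x^D$ for the closed span of $D\cH_x$. The algebra $D$ acts irreducibly on each nonzero $\cH^D_x$, and this identifies its spectrum with an open subset of $X$. Therefore
\begin{equation}\label{eq:pullback}
D_{K\cup L}=D_K\times_{D_{K\cap L}}D_L
\end{equation}
for closed $K,L\subset X$. The \emph{rank} of $D$ is $\sup_x\dim\cH^D_x$, and the rank of an element $a$ is $\sup_x\rank a(x)$.

By definition, $A$ is a Fell algebra if every point of $X$ has a neighbourhood on which some positive element of $A$ takes rank one projections as values. A \emph{cut-down} is an element $(a-\epsilon)_+$ with $a\ge0$ and $\epsilon>0$. Let $\cD(A)$ be the family of hereditary subalgebras $\overline{aAa}$ for which $a$ is a finite sum of cut-downs. This family is directed by inclusion and has dense union. By (U2),
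\begin{equation}\label{eq:limit}
UA\simeq\varinjlim_{D\in\cD(A)}UD .
\end{equation}

\begin{Lem}\label{lem:fell}
Let $A$ be a Fell algebra. Every hereditary subalgebra of $A$ is the closed span of its elements of rank at most one, and every $D\in\cD(A)$ has finite rank.
\end{Lem}

\begin{proof}
Suppose $a$ is a rank one projection on an open set containing $x$. For suitable $b$ in the ideal of that open set, $aba$ has rank one and is nonzero at $x$. So the span of the elements of rank at most one is an ideal contained in no primitive ideal, and it is dense. Multiplying on both sides by elements of a hereditary subalgebra gives the first claim. If $\|a-b\|<\epsilon$, then $b(x)$ is injective on the range of $(a-\epsilon)_+(x)$. Thus cut-downs have finite rank, which gives the second claim.
\end{proof}

The algebra $A$ has continuous trace if and only if it is a Fell algebra and $X$ is Hausdorff \cite[\S4.5]{Dix}. In this case $X$ is locally compact, the operators $a(x)$ are compact, and $x\mapsto\|a(x)\|$ is continuous and vanishes at infinity. Cut-downs lie in every dense ideal \cite[\S5.6]{Ped}, so they have continuous trace. This has two consequences. First, a projection in $A_K$ has locally constant rank on $K$. Second, by uniform approximation,
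\begin{equation}\label{eq:trace}
x\longmapsto\tr d(x)\quad\text{is continuous for $d\in D$, whenever $D$ has finite rank.}
\end{equation}

\section{Sheaves on the closed subsets of the spectrum}\label{sec:sheaves}

Because of \eqref{eq:pullback}, it is natural to work with finite closed covers of $X$. This also avoids any separation hypothesis.

Let $\fX$ be the set of prime filters in the lattice of closed subsets of $X$. Thus $\fp\in\fX$ is a proper filter such that $K\cup L\in\fp$ implies $K\in\fp$ or $L\in\fp$. The sets $\widetilde K=\{\fp:K\in\fp\}$ form a basis of quasi-compact open sets for a topology on $\fX$, and $K\mapsto\widetilde K$ is an embedding of lattices \cite[\S II.3]{Joh}. We also use the prime filter theorem: if a nonempty family $\fa$ of closed sets is stable under closed subsets and finite unions, and $K_0\notin\fa$, then some prime filter contains $K_0$ and is disjoint from $\fa$.

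A \emph{presheaf} will mean a contravariant functor $\sF$ on closed subsets of $X$. It generates a sheaf on $\fX$ with stalks $\sF_\fp=\varinjlim_{K\in\fp}\sF(K)$.

Let $\sF$ be a presheaf of rational chain complexes whose stalks have no homology above some fixed degree. Choose a quasi-isomorphism from its sheafification to a complex $\mathcal I$ of injective sheaves that vanishes in high homological degrees, and put
$$
\HH_j(K;\sF)=H_j\,\Gamma(\widetilde K;\mathcal I).
$$
This is the hypercohomology of $\widetilde K$ in degree $-j$. It has Mayer-Vietoris sequences, vanishes for large $j$, and is invariant under stalkwise quasi-isomorphisms. There is a natural map $H_j\sF(K)\to\HH_j(K;\sF)$, which is an isomorphism on stalks. If $\underline H_q$ denotes the $q$th homology sheaf, there is a spectral sequence
\begin{equation}\label{eq:hyper}
H^p(\widetilde K;\underline H_q)\Longrightarrow\HH_{q-p}(K;\sF).
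\end{equation}

\subsection*{A comparison principle}
A \emph{theory in degrees $\ge j_0$} consists of presheaves of groups $h_j$, $j\ge j_0$, trivial on $\emptyset$, and natural homomorphisms $\partial$ that make the sequences
\begin{multline*}
h_{j+1}(K)\times h_{j+1}(L)\to h_{j+1}(K\cap L)\xrightarrow{\ \partial\ }h_j(K\cup L)\\
\to h_j(K)\times h_j(L)\rightrightarrows h_j(K\cap L)
\end{multline*}
exact. Exactness at the fourth term means that a pair comes from $K\cup L$ exactly when its members agree on $K\cap L$. We require the groups to be abelian for $j>j_0$ and locally nilpotent for $j=j_0$.

\begin{Pro}\label{pro:compare}
Let $c\colon h\to h'$ be a morphism of theories in degrees $\ge j_0$, where $h'$ takes values in rational vector spaces. Suppose that
\begin{enumerate}
\item[(i)] $c$ is a rationalization on each stalk, in each degree;
\item[(ii)] for all sufficiently large $j$, the map $h_j(K)\to h'_j(K)$ is a rationalization for every $K$.
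\end{enumerate}
Then $h_j(K)\to h_j'(K)$ is a rationalization for every $K$ and every $j\ge j_0$.
\end{Pro}

\begin{proof}
By descending induction, assume the conclusion in degree $j+1$.

Let $\alpha\in h_j(K_0)$ satisfy $c(\alpha)=0$. Let $\fa$ be the family of closed subsets of $K_0$ on which $\alpha$ has finite order. By (i), every prime filter containing $K_0$ meets $\fa$. To prove $K_0\in\fa$, it therefore suffices to show that $K,L\in\fa$ implies $K\cup L\in\fa$. On $K\cup L$, some positive power of $\alpha$ equals $\partial\beta$ with $\beta\in h_{j+1}(K\cap L)$. Since $\partial c(\beta)=0$, the class $c(\beta)$ comes from $h'_{j+1}(K)\times h'_{j+1}(L)$. By the inductive hypothesis, a positive multiple of $\beta$ comes from $h_{j+1}(K)\times h_{j+1}(L)$. Hence $\partial\beta$ has finite order, as required.

Now let $\gamma\in h'_j(K_0)$. Let $\fa$ be the family of closed subsets of $K_0$ on which a positive multiple of $\gamma$ is in the image of $c$. Again it suffices to treat unions. Suppose $u\in h_j(K)$ and $v\in h_j(L)$ map to the restrictions of $m\gamma$, where $m\ge1$. By the preceding paragraph, $uv^{-1}$ has finite order on $K\cap L$. By Lemma \ref{lem:nil}, $u^k$ and $v^k$ agree there for some $k\ge1$, so they come from an element $w\in h_j(K\cup L)$. Then $c(w)-km\gamma=\partial\beta'$ for some $\beta'\in h'_{j+1}(K\cap L)$. Write $l\beta'=c(\beta)$ with $l\ge1$. The element $w^l(\partial\beta)^{-1}$ maps to $lkm\gamma$.
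\end{proof}

\begin{Cor}\label{cor:descent}
Let $\sF$ be a presheaf of rational chain complexes such that $H_j\sF=0$ for large $j$ and $\sF(\emptyset)=0$. Suppose that the sequences
$$
0\to\sF(K\cup L)\to\sF(K)\oplus\sF(L)\to\sF(K\cap L)
$$
are exact, and that the last map is onto in degrees $>j_0$. Then $H_j\sF(K)\cong\HH_j(K;\sF)$ for $j\ge j_0$.
\end{Cor}

\begin{proof}
The groups $H_j\sF(K)$ form a theory in degrees $\ge j_0$, and Proposition \ref{pro:compare} applies to the natural map.
\end{proof}

\subsection*{Stalks and fibrewise homology}
For a hereditary subalgebra $D$, put $D_\fp=\varinjlim_{K\in\fp}D_K$, the limit being taken in $C^*$-algebras. This is the quotient of $D$ belonging to the closed set $\bigcap\fp$.

Let $\Pi(D_K)$ be the space of projections $p\in D_K$ with $\rank p(x)\le1$ for all $x\in K$, based at $0$. It is a union of path components of the space of all projections. A rank one projection on $\cH_x$ is the same thing as a pure state over $x$. So $\Pi(D_K)$ plays the role of the space of sections over $K$ of $PD$ with a disjoint base point added to each fibre.

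\begin{Lem}\label{lem:stalk}
Let $D$ have rank at most $n$. Then $D_\fp$ embeds in $M_n$, so that $D_\fp\cong\bigoplus_iM_{n_i}$ with $\sum n_i\le n$. If $A$ is a Fell algebra, then $\varinjlim_{K\in\fp}\Pi(D_K)$ maps by a weak equivalence to the space
$$
\{0\}\sqcup\coprod\nolimits_i\CC P^{n_i-1}
$$
of zero or minimal projections in $D_\fp$.
\end{Lem}

\begin{proof}
Since $\fp$ is prime, its members and the complements of the other closed sets together have the finite intersection property. Hence there is an ultrafilter $\omega$ on $X$ whose closed members are exactly those of $\fp$. Embed each $\cH^D_x$ isometrically in $\CC^n$. The limit along $\omega$ of the resulting representations is a homomorphism $\sigma\colon D\to M_n$. The sets $\{x:\|d(x)\|\le r\}$ are closed, so
$$
\|\sigma(d)\|=\lim_\omega\|d(x)\|=\inf_{K\in\fp}\ \sup_{x\in K}\|d(x)\| .
$$
Thus $\sigma$ embeds $D_\fp$ in $M_n$.

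If $A$ is a Fell algebra, Lemma \ref{lem:fell} shows that $\sigma(D)$ is spanned by matrices of rank one. Its minimal projections therefore have rank one in $M_n$. For a projection $p\in D_K$ with $K\in\fp$, we have $\rank\sigma(p)=\lim_\omega\rank p(x)$. The set $\{x\in K:\rank p(x)\le1\}$ is closed, being the set where $pA_Kp$ has commutative image. So $p$ lies in $\Pi(D_L)$ for some $L\in\fp$ inside $K$ if and only if its image in $D_\fp$ is zero or minimal. Now apply (U2).
\end{proof}

\begin{Def}\label{def:fibhom}
Let $A$ be a Fell algebra. For $D\in\cD(A)$, let $\sP_D$ be the presheaf $K\mapsto\widetilde C_*(\Pi(D_K))$. The \emph{fibrewise homology} of the pure state space is
$$
H_j(PA/X;\QQ)=\varinjlim_{D\in\cD(A)}\HH_j(X;\sP_D).
$$
\end{Def}

\subsection*{Hausdorff spectrum}
Suppose that $X$ is locally compact Hausdorff. Any two points are separated by a closed cover with two members, so $\bigcap\fp$ is either empty or a single point $x$. In the second case $\fp$ contains every closed neighbourhood of $x$, and we say that $\fp$ \emph{converges} to $x$.

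For a sheaf $\mathcal F$ of rational vector spaces on $X$, let $\mathcal F^\sharp$ be the sheaf on $\fX$ given by $K\mapsto\Gamma_c(K;\mathcal F)$. Its stalk at $\fp$ is $\mathcal F_x$ if $\fp$ converges to $x$, and is zero if $\bigcap\fp$ is empty. Hence $\sharp$ is exact. Applying Corollary \ref{cor:descent} to a $c$-soft resolution of $\mathcal F$ gives
\begin{equation}\label{eq:sharp}
H^p(\fX;\mathcal F^\sharp)\cong H_c^p(X;\mathcal F).
\end{equation}

\section{The squaring map}\label{sec:square}

In this section $A$ is any $C^*$-algebra and $D$ is a hereditary subalgebra of rank at most $n$. In particular, one may take $D=A$ for any subhomogeneous $A$. Put
$$
\sU_D(K)=\widetilde C_*(UD_K).
$$
The map $u\mapsto u^2$ induces an endomorphism $\psi$ of this presheaf.

By (U2) and Lemma \ref{lem:stalk}, the homology of the stalk at $\fp$ is the reduced homology of $UD_\fp=\prod_iU_{n_i}$. The rational homology of this group is an exterior algebra on at most $n$ primitive classes of odd degree. The Hurewicz map identifies the rational homotopy groups with the space of primitives. Since $\psi$ is the composite of the diagonal and the product, it multiplies a product of $k$ primitives by $2^k$.

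The spectral sequence \eqref{eq:hyper} for $\sU_D$ has at most $n^2$ nonzero rows. It follows that a fixed power of $\prod_{k=1}^n(\psi-2^k)$ annihilates all the groups $\HH_j(K;\sU_D)$. Let
$$
\LL_j(K)\subset\HH_j(K;\sU_D)
$$
be the generalized eigenspace of $\psi$ for the eigenvalue $2$. It is a natural direct summand. So the groups $\LL_j$ form a theory, whose stalks are the spaces of primitives. For $j\ge0$ define $\lambda$ to be the composite
$$
\lambda\colon\pi_j(UD_K)\to\widetilde H_j(UD_K;\QQ)\to\HH_j(K;\sU_D)\to\LL_j(K).
$$
For $j=0$ the first map is $u\mapsto[u]-[1]$, and we do not yet claim that $\lambda$ is a homomorphism.

\begin{Thm}\label{thm:weight}
For $j\ge1$, the map $\lambda$ induces an isomorphism $\pi_j(UD_K)\otimes\QQ\cong\LL_j(K)$.
\end{Thm}

\begin{proof}
By \eqref{eq:pullback} and (U1), the groups $UD_K$ form homotopy cartesian Mayer-Vietoris squares. So $\pi_j(UD_K)$ is a theory in degrees $\ge1$. The map to $\HH_j(K;\sU_D)$ is induced by a natural map from $\Sing UD_K$ to the simplicial abelian group associated with $\tau_{\ge0}\Gamma(\widetilde K;\mathcal I)$. These simplicial groups also form homotopy cartesian squares. Hence $\lambda$ commutes with $\partial$.

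We have just seen that $\lambda$ is a rationalization on stalks. In large degrees its target vanishes, and its source is torsion by Lemma \ref{lem:vanish}. Proposition \ref{pro:compare} applies.
\end{proof}

The \emph{reflection map}
$$
S^1\wedge\Pi(D_K)\longrightarrow UD_K,\qquad(z,p)\longmapsto1+(z-1)p,
$$
is natural in $K$ and $D$. Taking the cross product with a fixed fundamental cycle of $S^1$ gives a map of presheaves $\sP_D\to\sU_D$ of degree one.

\begin{Pro}\label{pro:rho}
If $A$ is a Fell algebra, the composite
$$
\rho\colon\HH_{j-1}(K;\sP_D)\to\HH_j(K;\sU_D)\to\LL_j(K)
$$
is an isomorphism for all $j$.
\end{Pro}

\begin{proof}
The reflection map carries $\widetilde H_*(S^1\wedge\CC P^{m-1}_+;\QQ)$ isomorphically onto a space of exterior generators of $H_*(U_m;\QQ)$ \cite[ch.\ IV]{St}. These classes are primitive because they come from a suspension. By Lemma \ref{lem:stalk}, $\rho$ is therefore an isomorphism on stalks. Both sides vanish in large degrees, and Proposition \ref{pro:compare} applies.
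\end{proof}

\section{Euler classes}\label{sec:euler}

Now let $A$ have continuous trace, and let $D$ be a hereditary subalgebra of finite rank. We detect the homotopy of $UD$ by characteristic classes.

\begin{Def}\label{def:test}
A \emph{test bundle} for $D$ consists of
\begin{itemize}
\item a compact Hausdorff space $Q$ with a map $q\colon Q\to X$;
\item a Hermitian vector bundle $W\to Q$ of rank $N\ge1$, with a unit section $\xi$;
\item a $*$-homomorphism $\phi$ from $D$ to the continuous endomorphisms of $W$, such that $\phi_y$ factors through $D_{q(y)}$ for each $y\in Q$.
\end{itemize}
Let $O$ be the open set $\{y\in Q:\phi_y(D)\xi_y\ne0\}$, and write $Q_K$ and $O_K$ for the parts of $Q$ and $O$ over $K$. The test bundle is \emph{exact} if the following hold at each $x$ for which $n=\dim\cH_x^D$ is positive.
\begin{enumerate}
\item[(E1)] Over $Q_x$ there is an orthogonal splitting $W=(\cH^D_x\otimes\Lambda)\oplus W''$, where $\Lambda$ is a line bundle, $D$ acts on the first summand through $\cH^D_x$, and $D$ acts by zero on $W''$.
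\item[(E2)] Let $t=c_1(\Lambda)$. Let $e''\in\Hc^{2N-2n}(O_x;\QQ)$ be the Euler class of $W''$ relative to the component $\xi''$ of $\xi$, which has no zeros outside $O_x$. Then $e'',te'',\dots,t^{n-1}e''$ is a basis of $\bigoplus_{i<2N}\Hc^i(O_x;\QQ)$.
\end{enumerate}
\end{Def}

Fix a test bundle. The group $UD_K$ acts on $W|_{Q_K}$ and fixes $\xi$ outside $O_K$.

\subsection*{The difference class}
Let $\KK$ be a countable CW abelian group of type $K(\ZZ,2N-1)$. The Euler class of $W$ vanishes. So there is a map $\iota\colon S(W)\to\KK$ on the sphere bundle whose class has the Thom class of $W$ as its coboundary. On each fibre it represents the orientation class.

Let $M(K)$ be the simplicial abelian group whose $m$-simplices are the maps $\Delta^m\times Q_K\to\KK$ that vanish on $\Delta^m\times(Q_K\setminus O_K)$. Then
$$
\pi_jM(K)=\Hc^{2N-1-j}(O_K;\ZZ)\qquad(j\ge0).
$$
We have $M(K\cup L)=M(K)\times_{M(K\cap L)}M(L)$, and the restriction maps are Kan fibrations. Define a based map, natural in $K$, by
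$$
c\colon\Sing UD_K\to M(K),\qquad c(u)(y)=\iota\bigl(\phi_y(u)\xi_y\bigr)-\iota(\xi_y).
$$
We also write $c$ for the induced maps $\pi_j(UD_K)\to\Hc^{2N-1-j}(O_K;\QQ)$.

\begin{Lem}\label{lem:Hmap}
The maps $(u,v)\mapsto c(uv)$ and $(u,v)\mapsto c(u)+c(v)$ are homotopic by a based homotopy that is natural in $K$.
\end{Lem}

\begin{proof}
Let $U(W)\to Q$ be the bundle of unitary groups. On $U(W)\times_QS(W)$ consider the map $F_0(g,w)=\iota(gw)-\iota(w)$. Its class restricts to zero on each fibre of the projection to $U(W)$, because $g$ preserves orientation. By the Leray-Hirsch theorem, the class is pulled back from $U(W)$. So there is a homotopy $F_s$, $0\le s\le1$, with $F_1(g,w)$ independent of $w$. Suppressing $\phi$ and $y$, we have
$$
c(uv)-c(u)-c(v)=F_0(u,v\xi)-F_0(u,\xi).
$$
The maps $F_s(u,v\xi)-F_s(u,\xi)$ deform this to zero. They vanish wherever $v\xi=\xi$, hence outside $O_K$ and at the base point.
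\end{proof}

Let $\zeta$ be a principal $UD$-bundle over a finite complex $T$. The vector bundle $W_\zeta=\zeta\times_{UD}W$ over $T\times Q$ has a unit section $\xi$ over $T\times(Q\setminus O)$. It therefore has a relative Euler class
$$
e(\zeta)\in\Hc^{2N}(T\times O;\QQ).
$$
Slant product with these classes is natural in $T$, so it defines linear maps
$$
e\colon H_{j+1}(B(UD);\QQ)\to\Hc^{2N-1-j}(O;\QQ).
$$

\begin{Lem}\label{lem:hur}
Up to a sign depending only on $j$, the map $c$ is the composite
$$
\pi_j(UD)=\pi_{j+1}(B(UD))\to H_{j+1}(B(UD);\QQ)\xrightarrow{\ e\ }\Hc^{2N-1-j}(O;\QQ).
$$
The same holds over any closed subset of $X$.
\end{Lem}

\begin{proof}
Let $\zeta$ be the bundle over $S^{j+1}$ with clutching map $\alpha\colon S^j\to UD$. Over each hemisphere, the trivialization of $\zeta$ extends $\xi$ to a unit section of $W_\zeta$. On the equator the two extensions are $\xi$ and $\alpha\xi$. Join them linearly across a collar of the equator. Pulling back the Thom class by the resulting section gives $e(\zeta)$. Since the Thom class is the coboundary of $\iota$, the class $e(\zeta)$ is, up to sign, the suspension of the class of $\iota(\alpha\xi)-\iota(\xi)$.
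\end{proof}

\begin{Lem}\label{lem:locnil}
The groups $\pi_0(UD_K)$ are locally nilpotent.
\end{Lem}

\begin{proof}
We adapt G.~W.~Whitehead's argument for groups of homotopy classes \cite[\S X.3]{Wh}. For closed $L\subset K$, let $G_L$ be the kernel of $\pi_0(UD_K)\to\pi_0(UD_L)$. By (U1), each element of $G_L$ is represented by a unitary equal to $1$ on $L$. Hence $[G_L,G_{L'}]\subset G_{L\cup L'}$.

The groups $UD_\fp$ are connected and $\widetilde K$ is quasi-compact. By (U2), any finitely generated subgroup therefore lies in $G_{L_1}\cap\dots\cap G_{L_s}$ for some closed cover $L_1,\dots,L_s$ of $K$. Commutators of length $s$ in this subgroup lie in $G_K$, which is trivial.
\end{proof}

\begin{Thm}\label{thm:euler}
Suppose that the test bundle is exact, and let $j\ge0$.
\begin{enumerate}
\item[(a)] The map $c\colon\pi_j(UD)\to\Hc^{2N-1-j}(O;\QQ)$ is a rationalization.
\item[(b)] There is an isomorphism $\LL_j(X)\cong\Hc^{2N-1-j}(O;\QQ)$ that carries $\lambda$ to $c$.
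\end{enumerate}
\end{Thm}

\begin{proof}
(a) By Lemmas \ref{lem:Hmap} and \ref{lem:locnil}, $c$ is a morphism of theories in degrees $\ge0$. Both theories are rationally zero in large degrees. By (U2) and the continuity of \v Cech cohomology, the map on the stalk at $\fp$ is the map $c$ for the closed set $\bigcap\fp$. So by Proposition \ref{pro:compare} it suffices to consider one point $x$. If $\cH_x^D=0$, both sides vanish.

Otherwise $UD_x=U_n$ with $n\ge1$. By (E2), the target is one-dimensional for $j=1,3,\dots,2n-1$ and zero for all other $j\ge0$. The same is true of the rationalized source. For $1\le k\le n$, choose a $U_n$-bundle $\zeta$ over $S^{2k}$ whose associated vector bundle $V$ has $c_k(V)\ne0$. By (E1), $W_\zeta=(V\otimes\Lambda)\oplus W''$, and the section outside $O_x$ is $(0,\xi'')$. The product formula for relative Euler classes gives
$$
e(\zeta)=e(V\otimes\Lambda)\,e''=\bigl(t^n+c_k(V)\,t^{n-k}\bigr)e''.
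$$
By Lemma \ref{lem:hur}, $c$ sends the clutching class of $\zeta$ to a nonzero multiple of $t^{n-k}e''$. This proves (a).

(b) Let $\sM(K)$ be the normalized chain complex of $M(K)\otimes\QQ$. By Corollary \ref{cor:descent},
$$
\HH_j(K;\sM)\cong\Hc^{2N-1-j}(O_K;\QQ)\qquad(j\ge0).
$$
Extend $c$ linearly to a map of presheaves $c_*\colon\sU_D\to\sM$. Its composite with the Hurewicz map is $c$. Lemma \ref{lem:Hmap} gives a natural chain homotopy from $c_*\psi$ to $2c_*$. On $\HH_j(K;\sU_D)$, the map $c_*$ therefore kills all generalized eigenspaces other than $\LL_j(K)$. Hence $c_*\lambda=c$.

On stalks, $\lambda$ and $c$ are rationalizations in every degree $j\ge0$; in degree zero all the stalks vanish. So $c_*\colon\LL_j(K)\to\HH_j(K;\sM)$ is an isomorphism on stalks. By Proposition \ref{pro:compare} it is an isomorphism.
\end{proof}

\section{Existence of test bundles}\label{sec:exist}

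If the Dixmier-Douady class is nonzero, the spaces $\cH_x$ do not form a continuous field of Hilbert spaces. We remove this obstruction by passing to a compact family of projective spaces over $X$. We then embed the resulting field, whose dimension varies, in a trivial bundle.

\begin{Thm}\label{thm:exist}
If $A$ has continuous trace, then every $D\in\cD(A)$ has an exact test bundle.
\end{Thm}

\begin{proof}
Write $D=\overline{aAa}$, where $a=\sum_ia_i'$ and $a_i'=(a_i-\epsilon_i)_+$. Then $\cH^D_x$ is the sum of the ranges of the operators $a_i'(x)$. It vanishes outside a compact set $X_0\subset X$. We may assume $D\ne0$. Put $m=\rank D+1$.
\smallskip

\noindent\emph{Step 1. A compact space of pure states.}
Cover $X_0$ by compact sets $K_1,\dots,K_s$ such that each $A_{K_l}$ contains a projection $p_l$ of rank one at every point. Put $r=sm$, and let $e_1,\dots,e_s$ be the standard basis of $\CC^s$. Define
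$$
V_x=\bigoplus_{l\,:\,x\in K_l}p_l(x)\cH_x\otimes e_l\otimes\CC^m\;\subset\;\cH_x\otimes\CC^s\otimes\CC^m=\cH_x^{\,r}.
$$
Let $Y$ be the set of pure states of $A\otimes M_r$ given by unit vectors in the spaces $V_x$, with the weak$^*$ topology.

For a nonempty set $I$ of indices put $K_I=\bigcap_{l\in I}K_l$. The projection $\sum_{l\in I}p_l\otimes e_{ll}\otimes1$ cuts out a unital homogeneous corner of $A_{K_I}\otimes M_r$. The pure state space of this corner is compact and maps continuously to $Y$, and the finitely many images cover $Y$. So $Y$ is compact. The natural map $Y\to X$ is continuous, and its fibre over $x\in X_0$ is the projective space $Y_x=\PP(V_x)$, of dimension at least $m-1$.

Below, $\eta\in V_x$ denotes a unit vector representing $y\in Y_x$. A row $b\in A^r$ gives a vector $b\eta\in\cH_x$. The inner products $\langle b'\eta,b\eta\rangle=y(b^*b')$ are continuous functions of $y$.
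\smallskip

\noindent\emph{Step 2. There are rows $b_1,\dots,b_N$ such that $b_1\eta,\dots,b_N\eta$ span $\cH_x^D$ for every $y$.}
Fix $i$ and $y\in Y_x$. Choose $\delta\in(0,\epsilon_i)$ outside the spectrum of $a_i(x)$. On a small compact neighbourhood $K$ of $x$, the number $\delta$ stays outside the spectrum of $a_i$, and the spectral projection $p\in A_K$ for $(\delta,\infty)$ has constant rank.

Since $A$ acts on $\cH_x$ as the algebra of all compact operators, there are rows $f_k$ for which the vectors $pf_k\eta$ form a basis of $p(x)\cH_x$. Their Gram determinant is continuous, so they remain a basis at points near $y$. At those points the vectors $a_i'f_k\eta=a_i'pf_k\eta$ span the range of $a_i'$. Everywhere on $Y$ they lie in that range. By compactness of $Y$, finitely many rows of the form $a'_if_k$ suffice.
\smallskip

\noindent\emph{Step 3. A homomorphism $\phi\colon D\to C(Y,M_N)$.}
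Let $T_\eta\colon\CC^N\to\cH^D_x$ be the surjection that sends the $k$th basis vector to $b_k\eta$. Write its polar decomposition as $T_\eta=J_\eta R_y$. Here $J_\eta J_\eta^*=1$, and the positive matrix $R_y=(T_\eta^*T_\eta)^{1/2}$ depends continuously on $y$. For $|z|=1$ we have $J_{z\eta}=zJ_\eta$. Hence
$$
\phi_y(d)=J_\eta^*\,d(x)\,J_\eta
$$
depends only on $y$, and $\phi_y$ is a $*$-homomorphism.

We must show that $\phi_y(d)$ is continuous in $y$, although the rank of $J_\eta$ may jump. The matrix $R_y\phi_y(d)R_y=T_\eta^*d(x)T_\eta$ has entries $y(b_k^*db_l)$, so it is continuous. The squared Hilbert-Schmidt norm of $\phi_y(d)$ is $\tr(d^*d)(x)$, which is continuous by \eqref{eq:trace}.

Let $\mu$ be a cluster point of $\phi_{y'}(d)$ as $y'\to y$. Then $R_y\mu R_y=R_y\phi_y(d)R_y$. So $\phi_y(d)$ is the compression of $\mu$ to the range of $R_y$. As $\mu$ and its compression have the same Hilbert-Schmidt norm, they are equal. This proves continuity.
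\smallskip

\noindent\emph{Step 4. Exactness.}
Let $Q=Y\times S^{2N-1}$ and $W=Q\times\CC^N$. Put $\xi(y,v)=v$ and $\phi_{(y,v)}=\phi_y$. This is a test bundle.

Fix $x$ with $n=\dim\cH^D_x\ge1$. Over $Y_x$, the ranges of the maps $J_\eta^*$ form a subbundle $W'$ of rank $n$ of the trivial bundle. Let $W''$ be its orthogonal complement. The maps
$$
\Hom(\CC\eta,\cH_x^D)\longrightarrow W'_y,\qquad f\longmapsto J_\eta^*f(\eta),
$$
identify $W'$ equivariantly with $\cH^D_x\otimes\Lambda$, where $\Lambda$ is the hyperplane bundle. This gives (E1).

The set $O_x$ consists of the points $(y,v)$ for which the $W'$-component of $v$ is nonzero. It is thus the open unit disc bundle of $W''$ over the sphere bundle $S(W')$. The section $\xi''$ is the tautological one, so $e''$ is the Thom class. The Euler class of $W'$ is $t^n$, which is nonzero since $\dim Y_x\ge m-1\ge n$. By the Gysin sequence, $1,t,\dots,t^{n-1}$ is a basis for the cohomology of $S(W')$ in degrees below $2n$. The Thom isomorphism now gives (E2).
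\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The maps $\lambda$ and $\rho$ of Section \ref{sec:square} are natural for inclusions $D\subset D'$. For a Fell algebra $A$, we may therefore use \eqref{eq:limit} and Proposition \ref{pro:rho} to define
$$
\theta=\varinjlim_{D\in\cD(A)}\rho^{-1}\lambda\colon\ \pi_j(UA)\longrightarrow H_{j-1}(PA/X;\QQ)\qquad(j\ge0).
$$
This definition does not involve a choice of test bundles.

\begin{proof}[{\bf Proof of Theorem \ref{thm:D}}]
Each $D\in\cD(A)$ has finite rank by Lemma \ref{lem:fell}. Apply Theorem \ref{thm:weight} and pass to the direct limit.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:A}}]
(a) Let $D\in\cD(A)$. By Theorems \ref{thm:exist} and \ref{thm:euler}, the map $\lambda\colon\pi_j(UD)\to\LL_j(X)$ is a homomorphism and a rationalization for every $j\ge0$. The group $\pi_0(UD)$ is locally nilpotent by Lemma \ref{lem:locnil}. These properties pass to the direct limit.

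(b) By Lemma \ref{lem:hur} and Theorem \ref{thm:euler}(a), the kernel of the Hurewicz map
$$
\pi_{j+1}(B(UD))\to H_{j+1}(B(UD);\QQ)
$$
consists of elements of finite order, for every $j\ge0$. By \eqref{eq:limit}, the same holds for $B(UA)$. Its Hurewicz map is therefore $\theta$ followed by an injective linear map
$$
H_{j-1}(PA/X;\QQ)\to H_{j+1}(B(UA);\QQ).
$$
Choose a linear left inverse. It is a cohomology class of $B(UA)$ of degree $j+1$ with coefficients in $H_{j-1}(PA/X;\QQ)$. Together these classes give the required map.

On universal covers we obtain a rational equivalence from $B((UA)\idc)$ to the product of the factors with $j\ge1$. Looping it proves the last assertion.
\end{proof}

The property of the Hurewicz map used in this proof survives arbitrary direct limits, by (U2). So the same argument gives the following, which applies for example to all AH-algebras.

\begin{Cor}\label{cor:limits}
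If $A$ is a direct limit of continuous trace algebras, then $B((UA)\idc)$ is rationally a product of Eilenberg-Mac\,Lane spaces.
\end{Cor}

\begin{proof}[{\bf Proof of Theorem \ref{thm:B}}]
We apply Section \ref{sec:euler} with $C$ as the ambient algebra. Each $D\in\cD(A)$ is hereditary in $C$, and vanishes outside a compact subset $X_0$ of the spectrum of $C$. Let $Q$ be the part of $PC$ over $X_0$. Let $W$ be the bundle of GNS Hilbert spaces, $\xi$ the cyclic vector, and $\phi$ the GNS representation. Then $O$ is the set $O_D$ of pure states of $C$ that do not vanish on $D$.

Fix $x$ with $\cH_x^D\neq0$, and write $\cH_x=\cH^D_x\oplus\cH''$. Over $Q_x=\PP(\cH_x)$, the fibre of $W$ at a line $\ell$ is $\Hom(\ell,\cH_x)$, and $\xi$ is the inclusion of $\ell$. So (E1) holds with $\Lambda$ the hyperplane bundle and $W''=\cH''\otimes\Lambda$. The set $O_x=\PP(\cH_x)\setminus\PP(\cH'')$ is the total space of $W''$ over $\PP(\cH^D_x)$. The section $\xi''$ vanishes transversally along $\PP(\cH^D_x)$, so $e''$ is the Thom class. This gives (E2).

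By Theorem \ref{thm:euler}, $c\colon\pi_j(UD)\to\Hc^{2N-1-j}(O_D;\QQ)$ is a rationalization. These maps are compatible as $D$ and $X_0$ grow, by Lemma \ref{lem:hur} and the naturality of Euler classes. The open sets $O_D$ have union $O_A$, and the theorem follows in the limit.
\end{proof}

\begin{proof}[{\bf Proof of Addendum \ref{add:C}}]
For $D\in\cD(A)$, let $X_k^D$ be the open set where $\dim\cH_x^D\ge k$. By Lemma \ref{lem:stalk}, the stalk of $\sP_D$ at a filter converging to $x$ has homology $H_*(\PP(\cH^D_x);\QQ)$. All other stalks are acyclic. So the odd homology sheaves vanish. The sheaf $\underline H_{2k-2}$ has nonzero stalks exactly at the filters converging to points of $X^D_k$, and each of these is spanned by the class of a linear $\CC P^{k-1}$.

These generators form a continuous section. Indeed, choose a copy of $M_k$ in $D_x$ whose minimal projections have rank one. Its matrix units lift to matrix units in $D_K$ for a compact neighbourhood $K$ of $x$, and they have rank one throughout $K$ if $K$ is small. They give a map $\CC P^{k-1}\to\Pi(D_K)$ that represents the generator at every point of $\widetilde K$.

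It follows that $\underline H_{2k-2}\cong\mathcal F^\sharp$, where $\mathcal F$ is the constant sheaf $\QQ$ on $X_k^D$ extended by zero. By \eqref{eq:hyper} and \eqref{eq:sharp} there is a spectral sequence
$$
\Hc^p(X_k^D;\QQ)\Longrightarrow\HH_{2k-2-p}(X;\sP_D).
$$
Take the direct limit over $D$, noting that $X_k=\bigcup_DX_k^D$. Under either hypothesis, $p$ or $k$ is bounded independently of $D$, so the limit converges.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[{\bf Proof of Theorem \ref{thm:E}(a)}]
Let
\begin{align*}
A'&=\{f\in C([0,1],M_2): f(0)\text{ is diagonal},\ f(1)=0\},\\
A''&=\{f\in C([0,1],M_2): f(0)\in\CC1,\ f(1)\in\CC e_{11}\}.
\end{align*}
The spectrum of $A'$ is $[0,1)$ with the origin doubled. The constant functions $e_{11}$ and $e_{22}$, cut off near $1$, show that $A'$ is a Fell algebra. The spectrum of $A''$ is the Hausdorff space $[0,1]$.

In each case the unitary group $G$ consists of the paths in $U_2$ that start in a subgroup $G_0$ and end in a subgroup $G_1$. For $A'$, the group $G_0$ is the diagonal torus $\mathbb T^2$ and $G_1$ is trivial. For $A''$, the group $G_0$ is the centre and $G_1=U_1\times1$.

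The group $\Gamma$ of all paths deformation retracts onto $U_2$, and $\Gamma/G=U_2/G_0\times U_2/G_1$. Hence
$$
BG\;\simeq\;E\Gamma\times_\Gamma(\Gamma/G)\;\simeq\;EU_2\times_{U_2}\bigl(U_2/G_0\times U_2/G_1\bigr).
$$
In both cases every conjugate of $G_0$ meets $G_1$ trivially. So $U_2$ acts freely on the product, and the quotient is $G_0\backslash U_2/G_1\cong U_2/\mathbb T^2=S^2$.

The Whitehead square of the generator of $\pi_2(S^2)$ has infinite order. It corresponds to the Samelson square of the generator of $\pi_1(G)$. Thus $G$ is not rationally homotopy commutative.
\end{proof}

By Corollary \ref{cor:limits}, neither $A'$ nor $A''$ is a direct limit of continuous trace algebras.

\begin{proof}[{\bf Proof of Theorem \ref{thm:E}(b)}]
Let $X$ be the closed $3$-ball. For $k\in\ZZ$, let $p_k\colon\partial X\to\CC P^1$ be a map of degree $k$, regarded as a field of rank one projections in $M_2$. Put
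$$
A_k=\{f\in C(X,M_2): f=p_kfp_k\text{ on }\partial X\}.
$$
This is a full hereditary subalgebra of $C(X,M_2)$. So it has continuous trace and spectrum $X$, its Dixmier-Douady class is zero, and it is stably isomorphic to $C(X)$ by Brown's theorem \cite{Br}. Its fibres are $M_2$ in the interior and $\CC$ on the boundary.

The open set in Theorem \ref{thm:B} is the complement in $X\times\CC P^1$ of the graph $S_k\cong S^2$ of $1-p_k$. Therefore
$$
\pi_j(UA_k)\otimes\QQ\;\cong\;H^{3-j}(X\times\CC P^1,S_k;\QQ)\qquad(j\ge1).
$$
The restriction map $H^2(X\times\CC P^1)\to H^2(S_k)$ is multiplication by $\pm k$. So $\pi_1(UA_0)\otimes\QQ\cong\QQ$, while for $k\ne0$ all the rational homotopy groups of $UA_k$ vanish.
\end{proof}

In particular, the spectral sequence of Addendum \ref{add:C} need not collapse, even when the Dixmier-Douady class is zero.

\end{document}
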